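# Log-plurigenera in stable families: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár proved that the sheaves $\omega_{X/S}^{[m]}(\lfloor m\Delta\rfloor-B)$ are flat and commute with base change in locally stable families of surfaces whose boundary coefficients are at least $\frac12$. His proof classifies the non-normal surface germs that occur. We give a proof without this classification, consisting of one extension lemma and one averaging argument. The dimension plays no role, so the theorem holds in every relative dimension.

## 1. Introduction

**Theorem 1.** *Let $S$ be a reduced scheme over a field of characteristic $0$, and let $f:(X,\Delta)\to S$ be a locally stable morphism with $\operatorname{coeff}\Delta\subset[\frac12,1]$. Then, for every $m\in\mathbb Z$ and every $B\subset\lfloor\Delta\rfloor$, the sheaf*
$$\omega_{X/S}^{[m]}\bigl(\lfloor m\Delta\rfloor-B\bigr)$$
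*is flat over $S$ and commutes with base change.*

As in Kollár's work, this follows formally (§5) from a statement about one Cartier divisor.

**Theorem 2.** *Let $(X,\Delta)$ be an slc pair over $\mathbb C$ with $\operatorname{coeff}\Delta\subset[\frac12,1]$. Let $H,B$ be reduced divisors with $H+B\le\lfloor\Delta\rfloor$ and $H$ Cartier. Then $\omega_X^{[m]}(\lfloor m\Delta\rfloor-B)|_H$ is $S_2$ for every $m\in\mathbb Z$.*

**Previous results.** Theorem 1 was known in the following cases:

- the divisor $mK_{X/S}+\lfloor m\Delta\rfloor-B$ is $\mathbb Q$-Cartier, or the coefficients lie in $\{\frac12,\frac23,\frac34,\dots,1\}$ (Kollár [Kol11], extending Alexeev [Ale08]);
- the generic fibres are normal (Kollár [Kol18a], who also shows that $\frac12$ is sharp);
- the relative dimension is $2$ (the main theorem of Kollár [Kol18b]).

The proof in [Kol18b] is the only one I know of for the last case. It takes the normal case as input. It uses the dual graphs of lc surface pairs to sort the non-normal germs into three types. These are treated separately, by a Grothendieck–Lefschetz theorem, an explicit computation of Poincaré residues, and a double cover.

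**What is new.** The proof below needs none of these steps. It does not assume the normal case, which it reproves along the way. Its only input about surface singularities is the usual formula for the different. It also settles the non-normal case of Theorem 1 in higher dimensions, which was left open in [Kol18a, Question 8] and [Kol18b].

The idea is to build the required section on the normalization, one lc centre at a time, starting from the smallest. At each centre we replace the values on the different branches by their average. The correction vanishes along the smaller centres, so Lemma 3 extends it. We never need to compare the sheaves on the two sides of the double locus, which is the main difficulty in [Kol18b].

The use of a minimal model together with torsion-freeness in Lemma 3 follows [Kol14] and [Kol18a]. Building sections centre by centre is in the spirit of Fujino's admissible sections [Fuj00].

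**Conventions.** We use those of [Kol18a, §2]. Schemes are Noetherian and $\Delta$ may have real coefficients. *Locally stable* means that $f$ is flat of finite type, the fibres are slc pairs, and $K_{X/S}+\Delta$ is $\mathbb R$-Cartier.

There is an open set $j:U\hookrightarrow X$, whose complement has codimension $\ge2$ in every fibre, on which $K_{X/S}$ and $\lfloor m\Delta\rfloor-B$ are Cartier. When the coefficient $\frac12$ occurs, this presupposes the convention in the Warning after [Kol18b, Theorem 1]. The sheaf in Theorem 1 is $j_*\mathcal L$ for the resulting line bundle $\mathcal L$ on $U$. It *commutes with base change* if its pull-back under every $T\to S$ is $j_{T*}\mathcal L_T$. By additivity of depth in flat families, the conclusion of Theorem 1 is equivalent to $j_*\mathcal L$ being flat with $S_2$ fibres.

## 2. Standard facts

In this section varieties are quasi-projective over $\mathbb C$ and boundaries are rational. An *lc point* is the generic point of an lc centre. None of the following facts involves a lower bound on the coefficients.

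**2.1. Minimal models.** An lc pair $(X,\Delta)$ has a projective, crepant, $\mathbb Q$-factorial dlt model $\pi_0:(Y_0,\Delta_0)\to X$ whose exceptional divisors all have coefficient $1$. We may assume that every lc centre is the image of a component of $\lfloor\Delta_0\rfloor$ [Bir12, Corollary 3.6 and its proof].

Let $0\le A_0\le\Delta_0$ be a $\mathbb Q$-divisor, and put $\Sigma=\pi_0(\operatorname{Supp}A_0)$. Some $(K_{Y_0}+\Delta_0-A_0)$-MMP over $X$ ends with a $\mathbb Q$-factorial model $\pi:Y\to X$ on which $(Y,\Delta_Y-A)$ is dlt and $-A$ is $\pi$-semiample ([Bir12, Theorem 1.1]; also [HX13]). Here $\Delta_Y$ and $A$ are the strict transforms. This MMP is an isomorphism over $X\setminus\Sigma$, and $\operatorname{Supp}A=\pi^{-1}(\Sigma)$ [Kol14, Lemma 9].

**2.2. Ambro–Fujino torsion-freeness** [Fuj14, Theorem 1.12]. Let $(Y,\Gamma)$ be lc and $\pi:Y\to X$ projective. Let $D$ be a $\mathbb Q$-Cartier integral divisor with $D-(K_Y+\Gamma)$ $\pi$-semiample. Then every associated point of $R^1\pi_*\mathcal O_Y(D)$ is the image of the generic point of $Y$ or of an lc point of $(Y,\Gamma)$.

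**2.3. Adjunction** ([K+92, Chapter 16], [KM98, 5.51]). Let $Y$ be $\mathbb Q$-factorial and $E$ a prime divisor with $(Y,E)$ plt. Then $E$ is normal. For each prime divisor $P\subset E$ there is an integer $n\ge1$ with two properties:

- $nD$ is Cartier at the generic point of $P$ for every integral divisor $D$;
- the coefficient of $P$ in $\operatorname{Diff}_E\Gamma$ is $1-\frac1n+\operatorname{mult}_P(\Gamma|_E)$.

If $(Y,E+\Gamma)$ is lc, this coefficient is at most $1$, with equality only if $P$ is an lc centre of $(Y,E+\Gamma)$.

For an integral divisor $L$ with $E\not\subset\operatorname{Supp}L$, the sequence
$$0\to\mathcal O_Y(L-E)\to\mathcal O_Y(L)\to\mathcal O_E(\lfloor L|_E\rfloor)\to0\tag{1}$$
is exact. To see this, pass locally to the index-one cover of $L$. The preimage of $E$ is normal, because the pair remains plt. Now take invariants in the usual restriction sequence.

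**2.4. Depth of $\mathbb Q$-Cartier divisors.** Let $(X,\Delta)$ be slc and $H\le\lfloor\Delta\rfloor$ an effective Cartier divisor. If $D$ is a $\mathbb Q$-Cartier integral divisor with no component in $\operatorname{Sing}X$, then $\mathcal O_X(D)|_H$ is $S_2$. In particular $H$ is $S_2$. This is [Kol11, Theorem 3(1)] for the pair $(X,\Delta-H)$, which has no lc centre inside $H$.

**2.5. Lc points and normalization.** Let $\nu:(\bar X,\bar\Delta)\to(X,\Delta)$ be the normalization of an slc pair, with the conductor included in $\bar\Delta$. The lc points of $\bar X$ are exactly the points lying over lc points of $X$.

Indeed, let $C$ be the normalization of the conductor of $\bar X$. The fibres of $\nu$ are the equivalence classes generated by the gluing involution of $C$, which preserves the different [Kol13, 5.3, 5.12]. A point of $C$ maps to an lc point of $\bar X$ if and only if it is a generic point or an lc point of $(C,\operatorname{Diff})$ [Kol16, Corollary 11].

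## 3. Extension from one lc centre

Let $(X,\Delta)$ be an affine slc pair over $\mathbb C$ with rational coefficients in $[\frac12,1]$. Suppose that $N\Delta$ is integral and $\omega_X^{[N]}(N\Delta)\cong\mathcal O_X$ for some $N>0$, and fix such a trivialization. Put
$$F=\omega_X^{[m]}(\lfloor m\Delta\rfloor),\qquad \rho:F\to\omega_X^{[mN]}(mN\Delta)\cong\mathcal O_X,\qquad\rho(s)=s^{\otimes N}.$$

Let $X^\circ$ be the open set where $m(K_X+\Delta)$ is Cartier. On $X^\circ$ the sheaf $F$ is invertible, and $\rho$ takes local generators to units. Outside $X^\circ$ every $\rho(s)$ vanishes, since where $\rho(s)$ is a unit, $s$ trivializes $m(K_X+\Delta)$.

Valuations below are discrete of rank at most one and trivial on $\mathbb C$. Let $\eta\in X^\circ$, and let $v$ be a valuation of a field $k'\supset k(\eta)$. For $\phi$ in the line $F\otimes k'$, put
$$v(\phi)=\tfrac1N\,v(\rho(\phi)).$$
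Then $v(a\phi)=v(a)+v(\phi)$ for $a\in k'$, and hence $v(\phi+\phi')\ge\min\{v(\phi),v(\phi')\}$.

**Lemma 3.** *Assume that $X$ is normal. Let $\eta\in X^\circ$ be an lc point and let $\phi\in F\otimes k(\eta)$. Suppose that every valuation $v$ of $k(\eta)$ with a centre $\xi$ on $X$ satisfies*
$$v(\phi)\ge0,\quad\text{with strict inequality if $\xi$ is an lc point other than $\eta$.}\tag{$*$}$$
*Then there is $s\in H^0(X,F)$ such that $s(\eta)=\phi$ and $\rho(s)$ vanishes on every lc centre not containing $\eta$.*

*Proof.* We may assume that $X$ is irreducible and $\phi\ne0$.

*The model.* Take $(Y_0,\Delta_0)$ as in 2.1, and set
$$\Theta_0=\{m\Delta_0\}+\sum\bigl(\text{components of $\lfloor\Delta_0\rfloor$ whose image does not contain $\eta$}\bigr).$$
Since $\frac12\Theta_0\le\Delta_0$, we can apply 2.1 with $A_0=\frac12\Theta_0$. We obtain $\pi:(Y,\Delta_Y)\to X$ and the strict transform $\Theta$ of $\Theta_0$. Here $-\Theta$ is $\pi$-semiample and $\operatorname{Supp}\Theta=\pi^{-1}(\Sigma)$. The set $\Sigma$ avoids $\eta$, and it contains every lc centre that avoids $\eta$.

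Some component $E$ of $\lfloor\Delta_Y\rfloor$ has image $\overline{\{\eta\}}$. It is not a component of $\Theta$, so $(Y,E)$ is plt.

Choose a rational $m$-canonical form $e$ that generates $F$ at $\eta$. Write $\phi=h\cdot e(\eta)$ with $h\in k(\eta)\subset k(E)$, and put
$$L=\operatorname{div}_Y(e)+m\Delta_Y-\Theta=\tfrac1N\operatorname{div}_Y\rho(e)-\Theta.$$
Then $L$ is integral, $L\sim_{\mathbb Q}-\Theta$, and $L=0$ over a neighbourhood of $\eta$.

*The function $h$ is a section of $\mathcal O_E(\lfloor L|_E\rfloor)$.* Let $P\subset E$ be a prime divisor, let $v=\operatorname{ord}_P$, and take $n$ as in 2.3. Let $D_i$ be the components of $\Delta_Y-E$ containing $P$, with coefficients $\delta_i$ in $\Delta_Y$ and $\theta_i$ in $\Theta$. The numbers $k_i=n\operatorname{mult}_P(D_i|_E)$ are positive integers, and $\sum k_i\delta_i\le1$ by 2.3.

Since $\delta_i\ge\frac12$, either $\sum k_i\le1$, or $\sum k_i=2$ and all $\delta_i=\frac12$. Moreover $\theta_i\le1$, with equality only if $\delta_i=1$, and $\theta_i\le\frac12$ if $\delta_i=\frac12$. Therefore
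$$\sum k_i\theta_i\le1,\quad\text{with equality only if }\sum k_i\delta_i=1.$$
If equality holds, $P$ is an lc centre of $(Y,\Delta_Y)$ inside $\operatorname{Supp}\Theta$. The centre of $v$ on $X$ is then an lc point other than $\eta$, so $v(\phi)>0$. Thus in every case $(*)$ shows that the integer
$$n\operatorname{mult}_P(\operatorname{div}h+L|_E)=n\,v(\phi)-\sum k_i\theta_i$$
is greater than $-1$. Hence it is nonnegative.

*Lifting $h$.* By (1), the obstruction to lifting $h$ lies in $H^1(Y,\mathcal O_Y(L-E))$. It vanishes after localizing at $\eta$, because $h$ lifts to $\mathcal O_{X,\eta}$. With $\Gamma=\Delta_Y-\frac12\Theta-E$ we have
$$L-E-(K_Y+\Gamma)\sim_{\mathbb Q}-\tfrac12\Theta,$$
so 2.2 applies.

An lc centre of $(Y,\Gamma)$ is an lc centre of $(Y,\Delta_Y)$ that does not lie in $\operatorname{Supp}\Theta=\pi^{-1}(\Sigma)$. Its image therefore contains $\eta$. So every associated point of $H^1(Y,\mathcal O_Y(L-E))$ specializes to $\eta$, and this module injects into its localization at $\eta$. The obstruction is thus zero.

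Let $g\in H^0(Y,\mathcal O_Y(L))$ lift $h$, and put $s=ge$. Then $s(\eta)=\phi$ and $\operatorname{div}_Y(s)+m\Delta_Y\ge\Theta$. Hence $s\in H^0(X,F)$, and $\rho(s)$ vanishes on $\Sigma$. ∎

## 4. Averaging: proof of Theorem 2

The slc boundaries supported on $\operatorname{Supp}\Delta$ form a rational polytope. We may therefore perturb the irrational coefficients of $\Delta$ to rational ones in $(\frac12,1)$ without changing $\lfloor m\Delta\rfloor$. The question is local, so we may work in the setting of §3. Put
$$G=\omega_X^{[m]}(\lfloor m\Delta\rfloor-B)\subset F,\qquad V=(X\setminus X^\circ)\cup B.$$
For every local section $s$ of $G$, the function $\rho(s)$ vanishes on the closed set $V$.

**Step 1: the section to be lifted.** Let $W=\operatorname{Supp}(\{m\Delta\}+B)\subset V$. The sheaf $G|_H$ is $S_1$, and by 2.4 it is $S_2$ outside $W$. Its non-$S_2$ locus $Z$ is therefore contained in $H\cap W$ and has codimension $\ge2$ in $H$. It suffices to lift every
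$$\sigma\in H^0(H\setminus Z,\,G|_H)$$
to $H^0(X,G)$.

Since $H$ is $S_2$, the function $\rho(\sigma)$ extends to a regular function on $H$. It vanishes on $(H\cap V)\setminus Z$, where $\sigma$ lifts locally. As $H\cap W$ has pure codimension one in $H$, it also vanishes on $Z$. Thus
$$\rho(\sigma)\text{ is regular on $H$ and vanishes on }H\cap V.\tag{2}$$

**Step 2: a section on the normalization.** Let $\nu:(\bar X,\bar\Delta)\to(X,\Delta)$ be the normalization, and let $\bar F=\omega_{\bar X}^{[m]}(\lfloor m\bar\Delta\rfloor)$. Over $X^\circ$ we have $\bar F=\nu^*F$. We define $\rho$ on $\bar F$ using the pulled-back trivialization.

List the lc points of $X$ outside $V$ as $\eta_1,\dots,\eta_r$, in order of nondecreasing dimension of their closures. We construct $s\in H^0(\bar X,\bar F)$ and $\phi_i\in F\otimes k(\eta_i)$ such that:

- **(a)** $\rho(s)$ vanishes at every lc point of $\bar X$ over $V$;
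- **(b$_i$)** $s$ has the value $\phi_i$ at every point over $\eta_i$, and $\phi_i=\sigma(\eta_i)$ if $\eta_i\in H$.

Start with $s=0$. Suppose that (a) holds and that (b$_i$) holds for $i<\ell$. Write $\eta=\eta_\ell$.

Choose a finite Galois extension $k'/k(\eta)$ containing the residue fields of all points of $\nu^{-1}(\eta)$. Let $p_1,\dots,p_d:\operatorname{Spec}k'\to\bar X$ be the lifts of $\operatorname{Spec}k'\to X$, and put $a_j=p_j^*s\in F\otimes k'$. If $\eta\in H$, also put $a_0=\sigma(\eta)$. Define
$$\phi_\ell=\begin{cases}a_0&\text{if }\eta\in H,\\[2pt] \frac1d(a_1+\dots+a_d)&\text{if }\eta\notin H.\end{cases}$$
The average is Galois invariant, so $\phi_\ell\in F\otimes k(\eta)$.

Let $v$ be a valuation of $k'$, with valuation ring $R$ and centre $\xi$ on $X$. Since $\nu$ is finite, each $p_j$ extends to $\operatorname{Spec}R$ and sends the closed point to a point over $\xi$. We make three observations.

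- Always $v(a_j)\ge0$ for all $j$, because $\rho(s)$ and $\rho(\sigma)$ are regular.
- If $\xi$ is an lc point in $V$, then $v(a_j)>0$ for all $j$, by (a), 2.5 and (2).
- If $\xi\ne\eta$ is an lc point outside $V$, then $\xi=\eta_i$ with $i<\ell$. By (b$_i$), all the $a_j$ lie in $F\otimes R$ and have the same value $\phi_i$ at the closed point.

Hence $v(a_j-a_{j'})\ge0$ for all $j,j'$, with strict inequality if $\xi$ is an lc point other than $\eta$. The same then holds for $v(\phi_\ell-a_j)$.

Now let $\bar\eta$ be a point over $\eta$. It is an lc point by 2.5, and every valuation of $k(\bar\eta)$ extends to $k'$. So $\phi_\ell-s(\bar\eta)$ satisfies $(*)$ on $\bar X$. Lemma 3 extends it to a section $s_{\bar\eta}$ of $\bar F$ such that $\rho(s_{\bar\eta})$ vanishes on every lc centre not containing $\bar\eta$. In particular, $\rho(s_{\bar\eta})$ vanishes at all lc points over $V$, and at all points over $\eta_1,\dots,\eta_\ell$ other than $\bar\eta$. Therefore
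$$s+\sum_{\bar\eta\in\nu^{-1}(\eta)}s_{\bar\eta}$$
satisfies (a), and (b$_i$) for all $i\le\ell$. This completes the induction.

**Step 3: descent.** The generic points of the double locus of $X$ are among the $\eta_i$. At such a point $X$ has a node. Its local ring consists of the functions on the normalization whose restriction to $\nu^{-1}(\eta_i)$ comes from $k(\eta_i)$. So (b$_i$) says that $s$ is a section of $F$ there.

By (a), $s$ vanishes at the generic points of $B$. Thus $s$ is a section of $G$ in codimension one, and hence everywhere, since $G$ is $S_2$. Finally, the generic points of $H$ are also among the $\eta_i$, so $s$ restricts to $\sigma$. ∎

## 5. From one divisor to families: proof of Theorem 1

This is the standard reduction, also used in [Kol18a, Kol18b].

The assertion is local. The data descend to a finitely generated $\mathbb Q$-subalgebra of $\mathcal O_S$, since having slc fibres is a constructible condition. Being flat with $S_2$ fibres is preserved by base change and can be checked after extending the ground field. So we may assume that $S$ is of finite type over $\mathbb C$. Put $\mathcal F=j_*\mathcal L$.

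*Smooth base.* Let $t_1,\dots,t_q$ be local coordinates at a closed point of $S$. Put $S_1=(t_1=0)$ and $H=f^{-1}(S_1)$. The pair $(X,\Delta+H)$ is slc [Kol23, 4.55], so $\mathcal F|_H$ is $S_2$ by Theorem 2.

At a generic point of $H\cap\operatorname{Supp}\Delta$, both $X$ and $H$ are smooth, and $\Delta|_H$ has coefficient at most $1$. So either one branch of $\Delta$ meets $H$ transversally, or branches of coefficient $\frac12$ meet $H$ with total multiplicity $2$. Since $2\lfloor m/2\rfloor\in\{m,m-1\}$, it follows that
$$\mathcal F|_H=\omega^{[m]}_{H/S_1}\bigl(\lfloor m\Delta|_H\rfloor-B'\bigr)\quad\text{for some }B'\subset\lfloor\Delta|_H\rfloor.$$
The coefficients of $\Delta|_H$ again lie in $[\frac12,1]$. By induction, $t_1,\dots,t_q$ is a regular sequence on $\mathcal F$ with $S_2$ quotient. Hence $\mathcal F$ is flat and its closed fibres are $S_2$. By openness, all its fibres are $S_2$.

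*Reduced base.* We use the general valuative criterion [Kol18a, Proposition 16]. It states that, over a reduced base, $j_*\mathcal L$ is flat and commutes with base change if the following holds: for every $T\to S$ with $T$ the spectrum of a discrete valuation ring, $j_{T*}\mathcal L_T$ commutes with restriction to the closed fibre.

This condition can be checked after an extension of discrete valuation rings. We may therefore assume that $T\to S$ lifts to a resolution $S'\to S$. The family over $S'$ has the same generic fibres, hence the same coefficients. The smooth case applies to it and gives the condition. ∎

## References

Where an arXiv number is given, numbering refers to the arXiv version.

- [Ale08] V. Alexeev, *Limits of stable pairs*, Pure Appl. Math. Q. 4 (2008).
- [Bir12] C. Birkar, *Existence of log canonical flips and a special LMMP*, Publ. Math. IHÉS 115 (2012); arXiv:1104.4981.
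- [Fuj00] O. Fujino, *Abundance theorem for semi log canonical threefolds*, Duke Math. J. 102 (2000).
- [Fuj14] O. Fujino, *Fundamental theorems for semi log canonical pairs*, Algebr. Geom. 1 (2014); arXiv:1202.5365.
- [HX13] C. Hacon and C. Xu, *Existence of log canonical closures*, Invent. Math. 192 (2013).
- [K+92] J. Kollár et al., *Flips and abundance for algebraic threefolds*, Astérisque 211 (1992).
- [KM98] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.
- [Kol11] J. Kollár, *A local version of the Kawamata–Viehweg vanishing theorem*, Pure Appl. Math. Q. 7 (2011); arXiv:1005.4843.
- [Kol13] J. Kollár, *Singularities of the minimal model program*, Cambridge Univ. Press, 2013.
- [Kol14] J. Kollár, *Seminormal log centers and deformations of pairs*, Proc. Edinb. Math. Soc. 57 (2014); arXiv:1103.0528.
- [Kol16] J. Kollár, *Sources of log canonical centers*, Adv. Stud. Pure Math. 70 (2016); arXiv:1107.2863.
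- [Kol18a] J. Kollár, *Log-plurigenera in stable families*, Peking Math. J. 1 (2018); arXiv:1801.05414.
- [Kol18b] J. Kollár, *Log-plurigenera in stable families of surfaces*, Peking Math. J. 1 (2018); arXiv:1803.08487.
- [Kol23] J. Kollár, *Families of varieties of general type*, Cambridge Univ. Press, 2023.
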